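\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace,tikz}

\newcommand{\MCPP}{{\sc MCPP}\xspace}
\newcommand{\MDP}{{\sc MDP}\xspace}

\title{A Short Proof that the Mixed Chinese Postman Problem is W[1]-hard for Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Mixed Chinese Postman Problem (MCPP) asks for a cheapest closed walk through all edges and arcs of a mixed graph. Gutin, Jones and Wahlstr\"om proved that it is W[1]-hard parameterized by pathwidth, even with unit weights. We give a short proof of this theorem, assuming only the hardness of {\sc Multicolored Clique}. It uses one gadget, a directed even cycle with an undirected edge at each vertex, whose behaviour is forced by a degree count. The proof shows that MCPP is hard even when the parameter is the number of vertices that must be deleted to leave disjoint cycles. For completeness, we also give a condensed proof of their complementary result that unweighted MCPP is fixed-parameter tractable parameterized by tree-depth.
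\end{abstract}

\section{Introduction}

A \emph{mixed graph} has undirected \emph{edges} and directed \emph{arcs}; we call both \emph{links}. Our mixed graphs are \emph{simple}: there are no loops, and two vertices are joined by at most one link. A walk may use an edge in either direction, but an arc only forwards. The graph is \emph{strongly connected} if every vertex can reach every other. A \emph{tour} is a closed walk that uses every link. We consider the unit-weight case of the following problem, in which the weight of a tour is its length.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
{\sc Mixed Chinese Postman Problem (MCPP)}

\emph{Instance:} A strongly connected mixed graph $G$ with non-negative integer weights on its links.

\emph{Output:} A tour of $G$ of least total weight.
\end{minipage}~}
\end{quote}

The problem is solvable in polynomial time if $G$ has only edges or only arcs \cite{EJ}, and NP-hard in general \cite{Pap}. With unit weights it is in XP parameterized by treewidth \cite{FLW}, and van Bevern {\em et al.} \cite{BNSW} asked whether it is fixed-parameter tractable. The main theorem of Gutin, Jones and Wahlstr\"om \cite{GJW,GJWj} answers this question: \MCPP is W[1]-hard parameterized by pathwidth, even with unit weights.

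The proof in \cite{GJW} first reduces {\sc Multicolored Clique} to a problem called {\sc Properly Balanced Subgraph}, using three kinds of gadget joined in six layers. Three more gadgets, containing links of large weight, lead to \MCPP, and the weights are then removed by subdivision. Bla\v{z}ej {\em et al.} \cite{BFFRS} simplify the second stage slightly, for weighted multigraphs, and rely on the first. We know of no other proof.

In this paper we give a proof with one gadget and no weights. A tour must repeat a link at every vertex of degree three. If such vertices form a directed even cycle and the tour is as short as this observation allows, then the repeated links form one of the two perfect matchings of the cycle. That choice fixes the direction of every edge attached to the cycle. A cycle can therefore represent any integer vector together with a choice of sign, and cliques are easy to express by signed sums of vectors.

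Several ingredients are known. The hardness of unary subset sum and partition problems parameterized by dimension appears in Ganian, Klute and Ordyniak \cite{GKO} and Inamdar {\em et al.} \cite{ILSS}. We prove the version we need, by a compact form of the usual encoding; the use of large offsets in it also occurs in \cite{ILSS}. Rings with two perfect matchings are classical switches \cite{GJ}. Closest to our use of them, Lassota and Ligthart \cite{LL} simulate unary coefficients by even cycles in matching problems with additional constraints. The parity bound on tours is standard \cite{EJ}, and Afanasev, van Bevern and Tsidulko \cite{ABT} use it as the budget in a hardness proof for a hierarchical postman problem. Our contribution is the reduction of Section~\ref{sec:red}, which connects these ideas to \MCPP.

Section~\ref{sec:mdp} treats the vector problem, and Section~\ref{sec:red} completes the proof of the main theorem. Section~\ref{sec:td}, on tree-depth, is independent of both. Section~\ref{sec:disc} notes two further consequences of the reduction.

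\paragraph{Parameterized Complexity.}
A problem with parameter $k$ is \emph{fixed-parameter tractable (FPT)} if instances of size $n$ can be solved in time $f(k)n^{O(1)}$ for a computable $f$. W[1]-hardness is transferred by any polynomial-time reduction that bounds the new parameter by a computable function of the old one. Hardness of \MCPP refers to deciding whether there is a tour of at most a given length. We write $[n]=\{1,\dots,n\}$.

\paragraph{Pathwidth and Tree-depth.}
These parameters always refer to the underlying undirected graph. A \emph{path decomposition} is a sequence of vertex sets, called \emph{bags}, in which each vertex occupies a non-empty interval and any two adjacent vertices share a bag. Its \emph{width} is the largest bag size minus one, and the \emph{pathwidth} is the least possible width. Treewidth is at most pathwidth. A connected graph is \emph{embedded} in a rooted tree on the same vertices if every link joins an ancestor to a descendant. Its \emph{tree-depth} is the least depth of such a tree, where the root has depth $1$.

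\paragraph{Tours and Covers.}
A \emph{traversal} is a link taken in a permitted direction. A \emph{cover} is a multiset of traversals in which every link occurs. The \emph{imbalance} of a vertex is the number of traversals leaving it minus the number entering it; the imbalances always sum to zero. A cover is \emph{balanced} if every imbalance is zero. By Euler's theorem, a cover of a connected mixed graph can be ordered into a tour if and only if it is balanced.

\section{Multidimensional Partition Problem}\label{sec:mdp}

Our intermediate problem is the following.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
{\sc Multidimensional Partition (MDP)}

\emph{Instance:} Vectors $a_1,\dots,a_r\in\mathbb{Z}^d$, with entries written in unary.

\emph{Question:} Are there signs $\varepsilon_j\in\{+1,-1\}$ with $\sum_j\varepsilon_ja_j=0$?
\end{minipage}~}
\end{quote}

An instance of {\sc Multicolored Clique} is a graph $\Gamma$ whose vertices are partitioned into independent sets $V_1,\dots,V_k$. The question is whether $\Gamma$ has a clique on $k$ vertices.

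\begin{theorem}[\cite{FHRV}]\label{thm:clique}
{\sc Multicolored Clique} parameterized by $k$ is W[1]-hard.
\end{theorem}

\begin{lemma}\label{lem:mdp}
\MDP parameterized by $d$ is W[1]-hard.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $n$ vertices, and identify them with the integers $n+1,\dots,2n$. Then a sum of vertices can equal a vertex only if it has exactly one term. Our vectors are $k\times k$ matrices, so $d=k^2$. Unspecified entries are $0$.
\begin{itemize}
\item For a vertex $v\in V_i$, the matrix $a_v$ has $1$ in position $(i,i)$ and $v$ in every other position of row $i$.
\item For an edge $uv$ with $u\in V_i$ and $v\in V_j$, the matrix $a_{uv}$ has $-u$ in position $(i,j)$ and $-v$ in position $(j,i)$.
\end{itemize}
We claim that $\Gamma$ has a $k$-clique if and only if $\sum_{s\in S}a_s$ is the identity matrix $I$ for some set $S$ of vertices and edges.

The vertices and edges of a $k$-clique form such a set. Conversely, let $S$ be such a set. Position $(i,i)$ shows that $S$ contains exactly one vertex $v_i$ of $V_i$. For $i\ne j$, consider the edges of $S$ between $V_i$ and $V_j$. Position $(i,j)$ shows that their ends in $V_i$ sum to $v_i$. So there is exactly one such edge, and it contains $v_i$. By position $(j,i)$ it also contains $v_j$. Thus $v_1,\dots,v_k$ form a clique.

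Now add one more matrix $a_*=\sum_s a_s-2I$, where $s$ runs over all vertices and edges. Negating all signs preserves a solution, so we may give $a_*$ the sign $+1$. With $S=\{s:\varepsilon_s=+1\}$ we have
\[
a_*+\sum_s\varepsilon_sa_s=2\Big(\sum_{s\in S}a_s-I\Big).
\]
Hence the \MDP instance has a solution if and only if $\Gamma$ has a $k$-clique. All entries have absolute value $O(n^3)$, so the reduction takes polynomial time.
\qed
\end{proof}

\section{Reducing \MDP to \MCPP}\label{sec:red}

Let $a_1,\dots,a_r\in\mathbb{Z}^d$ be an instance of \MDP. We may assume that no coordinate is zero in all the vectors, since such a coordinate can be deleted.

\medskip\noindent{\bf Construction.}
The mixed graph $G$ has vertices $h_0,h_1,\dots,h_d$, called \emph{hubs}. For each $j\in[r]$, add a directed cycle $C_j$ on $2\|a_j\|_1+4$ new vertices, colored alternately black and white. Join each vertex of $C_j$ to exactly one hub by an undirected edge, called its \emph{spoke}, as follows. For each $i\in[d]$,
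\begin{itemize}
\item if $a_j(i)>0$, join $a_j(i)$ black vertices to $h_i$;
\item if $a_j(i)<0$, join $|a_j(i)|$ white vertices to $h_i$.
\end{itemize}
Join the remaining vertices of $C_j$, of which there are at least four, to $h_0$.

The graph $G$ is simple and can be built in polynomial time. It is strongly connected, because every cycle has a spoke to $h_0$ and every hub has a spoke. Let $N$ be the total number of cycle vertices, which is also the number of spokes.

The \emph{positive pattern} on $C_j$ traverses each arc leaving a black vertex twice and each arc leaving a white vertex once. It traverses each spoke once, into the black vertices and out of the white ones. The \emph{negative pattern} is the same with the colors exchanged. (See Figure~\ref{fig:patterns}.) Both patterns balance every vertex of $C_j$ and consist of $\frac52|V(C_j)|$ traversals. If each $C_j$ carries the pattern of sign $\varepsilon_j$, then by construction
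\begin{equation}\label{eq:hub}
\text{the imbalance of $h_i$ is }\ \sum_j\varepsilon_ja_j(i)\qquad\text{for all } i\in[d].
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  bl/.style={circle,draw,fill=black,inner sep=2.2pt},
  wh/.style={circle,draw,inner sep=2.2pt}]
\begin{scope}
\node[bl] (a) at (0,0) {};   \node[wh] (b) at (1.1,0) {};
\node[bl] (c) at (2.2,0) {}; \node[wh] (d) at (3.3,0) {};
\draw[->] (-0.8,0) -- node[above]{$1$} (a);
\draw[->] (a) -- node[above]{$2$} (b);
\draw[->] (b) -- node[above]{$1$} (c);
\draw[->] (c) -- node[above]{$2$} (d);
\draw[->] (d) -- node[above]{$1$} (4.1,0);
\draw[<-,dashed] (a) -- (0,-1);   \draw[->,dashed] (b) -- (1.1,-1);
\draw[<-,dashed] (c) -- (2.2,-1); \draw[->,dashed] (d) -- (3.3,-1);
\node at (1.65,-1.4) {positive};
\end{scope}
\begin{scope}[xshift=6cm]
\node[bl] (e) at (0,0) {};   \node[wh] (f) at (1.1,0) {};
\node[bl] (g) at (2.2,0) {}; \node[wh] (h) at (3.3,0) {};
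\draw[->] (-0.8,0) -- node[above]{$2$} (e);
\draw[->] (e) -- node[above]{$1$} (f);
\draw[->] (f) -- node[above]{$2$} (g);
\draw[->] (g) -- node[above]{$1$} (h);
\draw[->] (h) -- node[above]{$2$} (4.1,0);
\draw[->,dashed] (e) -- (0,-1);   \draw[<-,dashed] (f) -- (1.1,-1);
\draw[->,dashed] (g) -- (2.2,-1); \draw[<-,dashed] (h) -- (3.3,-1);
\node at (1.65,-1.4) {negative};
\end{scope}
\end{tikzpicture}
\caption{The two patterns on part of a cycle. Numbers count traversals of arcs. Each spoke (dashed) is traversed once, in the direction shown.}\label{fig:patterns}
\end{figure}

\begin{lemma}\label{lem:red}
$G$ has a tour of length at most $5N/2$ if and only if the \MDP instance has a solution.
\end{lemma}

\begin{proof}
Suppose that $\sum_j\varepsilon_ja_j=0$, and give each $C_j$ the pattern of sign $\varepsilon_j$. This is a cover of size $5N/2$. It is balanced at the cycle vertices and, by (\ref{eq:hub}), at $h_1,\dots,h_d$. As imbalances sum to zero, it is balanced at $h_0$ too, and so it gives a tour.

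Conversely, take a tour with $p$ traversals of arcs and $q$ traversals of spokes, where $p+q\le 5N/2$. A cycle vertex has three links and is entered as often as it is left, so it meets at least four traversals. Summing over the cycle vertices, and recalling that every spoke is used, we get
\[
2p+q\ge 4N\qquad\text{and}\qquad q\ge N.
\]
These add up to $2(p+q)\ge5N$, so both are equalities. Thus each spoke is traversed exactly once, and each cycle vertex meets exactly four traversals.

It follows that one of the two arcs at each cycle vertex is traversed twice and the other once. These multiplicities therefore alternate around each cycle, and balance at a cycle vertex determines the direction of its spoke. So each $C_j$ carries one of the two patterns; let $\varepsilon_j$ be its sign. The hubs are balanced, so (\ref{eq:hub}) gives $\sum_j\varepsilon_ja_j=0$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
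\MCPP parameterized by pathwidth, and hence by treewidth, is W[1]-hard, even on simple mixed graphs with all weights equal to $1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mdp} and~\ref{lem:red}, it remains to bound the pathwidth of $G$. A cycle $x_1\dots x_\ell$ has a path decomposition with bags $\{x_1,x_i,x_{i+1}\}$ for $1<i<\ell$. Concatenate these decompositions for $C_1,\dots,C_r$ and add the $d+1$ hubs to every bag. The resulting width is $d+3$.
\qed
\end{proof}

\section{Positive Result: \MCPP Parameterized by Tree-depth}\label{sec:td}

For completeness, we prove the complementary result of \cite{GJW}. We keep the plan of that paper, which is to improve a tour by changes of bounded size, with the bound coming from a zero-sum pigeonhole argument. Working directly with covers removes the need for its gadgets and for Courcelle's theorem. The journal version \cite{GJWj} also handles arbitrary weights, which we do not consider.

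Let $T$ be a depth-first search tree of the underlying graph of $G$, and let $t$ be its depth. Then $G$ is embedded in $T$. If $G$ has tree-depth $k$ then $t<2^k$, because a path on $2^k$ vertices has tree-depth $k+1$. So we may use $t$ as the parameter.

In a cover, call one traversal of each link \emph{main} and all others \emph{extra}. A \emph{move} adds an extra traversal, deletes one, or reverses the main traversal of an edge. It changes the imbalance only at the ends of one link, and by at most $2$. The \emph{imbalance} of a multiset of moves is the total change it causes.

\begin{lemma}\label{lem:moves}
Every balanced multiset of moves can be partitioned into balanced parts of size at most $g=4^{2^t-1}$.
\end{lemma}

\begin{proof}
For $i=0,\dots,t$ we find a partition into parts of size at most $s_i=4^{2^i-1}$, such that the unbalanced vertices of each part lie on one path from the root and have depth at most $t-i$. The case $i=t$ is the lemma. For $i=0$, take single moves.

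Given the partition for some $i<t$, let $s=s_i$ and let $v$ have depth $t-i$. Consider the parts unbalanced at $v$. Their imbalances at $v$ lie in $[-2s,2s]$ and sum to zero. List them, taking a positive one whenever the running sum is at most zero and a negative one otherwise. All running sums lie in $(-2s,2s]$. If there are more than $4s$ parts, two of the first $4s+1$ running sums coincide. Hence, as long as any parts remain, some non-empty group of at most $4s$ of them has sum zero. Merge this group, set it aside, and repeat.

Each merged part has size at most $4s^2=s_{i+1}$ and is unbalanced only at proper ancestors of $v$. No part is unbalanced at two vertices of the same depth, so we can do this independently for all $v$ of depth $t-i$.
\qed
\end{proof}

\begin{theorem}\label{thm:td}
Unit-weight \MCPP parameterized by tree-depth is FPT.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices and $m$ links. Taking a traversal of each link together with a return path gives a balanced cover of size at most $mn$. It therefore suffices to find, in FPT time, a smaller balanced cover whenever the current one, $H$, is not optimal.

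Let $H^*$ be optimal. Consider the moves that delete all extra traversals of $H$, add all those of $H^*$, and reverse the main traversals on which $H$ and $H^*$ differ. This multiset is balanced, it decreases the size of $H$, and applying any part of it to $H$ gives a cover. By Lemma~\ref{lem:moves}, some balanced part $P$ with at most $g$ moves decreases the size of $H$.

To find an improvement, process the links in the preorder of their lower ends in $T$. For each link, choose new numbers of traversals in its permitted directions. These must be non-negative, not all zero, and within $g$ of those in $H$, so there are at most $(2g+1)^2$ choices. After a link with lower end $v$, require that the accumulated change of imbalance lies in $[-2g,2g]$ on the path from the root to $v$, and is zero elsewhere. At the end, require that it is zero everywhere.

Any such sequence of choices gives a balanced cover. The choices made by $P$ qualify: if $u$ is not on the path to $v$, then the subtree of $u$ lies wholly before or wholly after $v$ in preorder, so all or none of the links at $u$ have been processed. There are at most $(4g+1)^t$ possible accumulated changes after each link, so dynamic programming finds the smallest resulting cover in FPT time.
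\qed
\end{proof}

\section{Discussion}\label{sec:disc}

The reduction of Section~\ref{sec:red} gives more than Theorem~\ref{thm:main}. Deleting the $d+1$ hubs leaves disjoint cycles, so unit-weight \MCPP is W[1]-hard parameterized by vertex-deletion distance to disjoint cycles, and hence by distance to pathwidth $2$. For comparison, the earlier reduction, as presented in \cite{BFFRS}, gives distance to pathwidth $17$ for the weighted problem.

The reduction also applies to {\sc Circulating Orientation}. Here the edges of a graph with positive unary weights $w$ must be oriented so that each vertex has equal incoming and outgoing weight. With a decomposition supplied, this problem is XNLP-hard parameterized by pathwidth \cite{BCW} and XALP-hard parameterized by treewidth \cite{BGJPP}. It is the case of \MDP with one coordinate per vertex and one vector $w(uv)(e_u-e_v)$ per edge $uv$, where $e_u$ denotes a unit vector.

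In the resulting graph $G$, the cycle for $uv$ has spokes only to $h_u$, $h_v$ and $h_0$. View the given decomposition as one of the hubs, and add $h_0$ to every bag. Next to a bag containing $h_u$ and $h_v$, insert copies of it enlarged by the three-vertex bags of that cycle. This raises the width by at most $4$, and the whole construction needs only logarithmic space. By Lemma~\ref{lem:red}, unit-weight \MCPP is therefore XNLP-hard parameterized by pathwidth and XALP-hard parameterized by treewidth. In particular, it is W[$i$]-hard for every $i$.

\end{document}
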